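# Volume Local Search for Row-Sparse Generalized Inverses: A Tight Analysis

Claude

*Autonomous unpublished manuscript*

## Abstract

A generalized inverse with few nonzero rows solves least-squares problems using few variables. For a matrix of rank $r$, Fampa and Lee choose $k$ rows by local search on volume and then minimize the $2,1$-norm on those rows. For $k\ge 2r$ they prove a loss of less than $\sqrt{2r}$, and they ask whether the loss can grow with $r$ or is bounded by a constant.

We show that it grows. For all $r\ge3$ and $k\ge2r$, the worst-case loss is exactly $\sqrt{kr/(k-r+1)}$, even for the global maximizer of volume. On matrices with condition number at most $\chi$ and coherence at most $\mu$, where $\mu\ge2$, it is $\Theta(\min\{\sqrt r,\chi\sqrt\mu\})$. Finally, every selection rule that depends only on the row space, randomized or not, loses $\Omega(\sqrt{r/\ln(2k/r)})$ in the worst case.

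## 1 Introduction

Let $A\in\mathbb R^{m\times n}$ have rank $r$. A matrix $H\in\mathbb R^{n\times m}$ is an *ah-symmetric reflexive generalized inverse* of $A$ if
$$AHA=A,\qquad HAH=H,\qquad (AH)^\top=AH .$$
For such an $H$, the vector $Hb$ minimizes $\|Ax-b\|_2$ for every $b$. A zero row of $H$ is a variable that none of these solutions uses. One therefore wants few nonzero rows and a small $2,1$-norm $\|H\|_{2,1}$, the sum of the Euclidean norms of the rows.

For $S\subseteq[n]$, let $\operatorname{cost}(A,S)$ be the least $2,1$-norm of such an inverse whose nonzero rows lie in $S$. It is $\infty$ if there is no such inverse. The price of the restriction is
$$\operatorname{loss}(A,S)=\frac{\operatorname{cost}(A,S)}{\operatorname{cost}(A,[n])}.$$

**A guarantee of order $\sqrt r$.** Fampa and Lee [FL26] choose a set $S$ of $k\ge r$ columns of $A$ whose volume cannot be increased by one swap. Their guarantee on the loss is $r$ at $k=r$, and less than $\sqrt{2r}$ for $k\ge2r$. They leave open whether the loss of a volume local maximizer with $k\ge2r$ can grow with $r$ or is bounded by a constant [FL26, Section 6].

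### 1.1 Our Contributions

**The exact loss of local search.** We call a pair of integers $1\le r\le k$ *admissible* unless $k$ is odd and $r\in\{2,k-1\}$. Every pair with $r\ge3$ and $k\ge2r$ is admissible. An *$\epsilon$-local maximizer* is a $k$-set of positive volume whose squared volume no swap increases by a factor greater than $1+\epsilon$. When $\epsilon=0$ we call it a *local maximizer*. Put
$$\Lambda_\epsilon(r,k)=\sqrt{\frac{k(r+k\epsilon)}{k-r+1}} .$$

**Theorem 1.1.** *Let $1\le r\le k$ and $\epsilon\ge0$.*

1. *Every $\epsilon$-local maximizer has loss at most $\Lambda_\epsilon(r,k)$.*
2. *If $(r,k)$ is admissible, then for every $\lambda<\Lambda_\epsilon(r,k)$ some $r\times(k+1)$ matrix has an $\epsilon$-local maximizer with loss greater than $\lambda$. For $\epsilon=0$, this set can be taken to be the only local maximizer.*
3. *If $(r,k)$ is not admissible, part 2 holds for $\epsilon=0$ with $\Lambda_0(r-1,k-1)$ in place of $\Lambda_0(r,k)$.*

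Part 1 is the known exchange estimate, which we include for completeness. The new content is the matching lower bound. Since $\Lambda_0(r,k)\ge\sqrt r$ for every $k$, it answers the question of [FL26]. The bad set is the only local maximizer, so restarts, larger neighborhoods and exact volume maximization do not help.

**Well-conditioned inputs.** Let $\chi(A)=\sigma_1(A)/\sigma_r(A)$ be the condition number of $A$. Let $\mu(A)=\frac nr\max_j(A^+A)_{jj}$ be its coherence.

**Theorem 1.2.** *Every local maximizer has loss at most*
$$\chi(A)\sqrt{\frac{\mu(A)\,k}{k-r+1}} .$$
*Conversely, let $r\ge3$, $k\ge2r$, $\chi\ge1$ and $\mu\ge2$. There is a matrix $A$ of rank $r$, with $\chi(A)=\chi$ and $\mu(A)\le\mu$, whose unique $k$-set of maximum volume has loss at least $\frac15\min\{\sqrt r,\chi\sqrt\mu\}$.*

Together with Theorem 1.1, this determines the worst case for $k\ge2r$ up to a constant. The loss is bounded when both parameters are bounded, and bounding only one of them is not enough. In particular, the loss can be $\sqrt r/5$ on a matrix with orthonormal rows.

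**Other selection rules.** Call a randomized rule for choosing $k$ columns *invariant* if its output has the same distribution on $A$ and on $TA$ for every invertible $T$. Volume sampling and leverage-score sampling are examples.

**Theorem 1.3.** *There is a universal $c>0$ such that, for all $2\le r\le k$, every invariant rule has expected loss at least $c\sqrt{r/\ln(2k/r)}$ on some matrix of rank $r$.*

**The spanning constant.** Theorems 1.1 and 1.3 share one reduction. In Section 3 we consider the largest $\ell_1$-norm needed to express a column of $A$ through the columns in $S$. This quantity bounds the loss from above. We show that it *equals* the supremum of the loss over all row operations on $A$. Row operations preserve ratios of volumes, so an invariant rule cannot detect them.

### 1.2 Related Work

Local search on determinants was used to construct sparse generalized inverses with $k=r$ by Xu, Fampa, Lee and Ponte [XFLP21]. A locally maximal basis expresses every vector with bounded coefficients; this is the barycentric spanner property of Awerbuch and Kleinberg [AK08]. For $k>r$, the exchange computation in Section 4 is standard in D-optimal design [MSTX19], volumetric spanners [BMV23] and subset selection [OK26].

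Fampa and Lee prove lower bounds for their *certificate*, which is an upper estimate for the loss. These include a bound of the order appearing in Theorem 1.3 [FL26, Proposition 22]. A large certificate does not by itself imply a large loss, and Section 3 supplies that step for the spanning constant.

The frames in Lemma 4.2 are equivalent to spherical $2$-designs, whose possible sizes were determined by Mimura [Mim90]. We give a direct construction. The Frobenius estimate used in Section 5 is of the kind studied by Avron and Boutsidis [AB13].

## 2 Preliminaries

We write $|\cdot|$ for the Euclidean norm, $a_j$ for the $j$th column of $A$, and $A_S$ for the submatrix of columns in $S$.

**Reduction to full row rank.** Let the columns of $U\in\mathbb R^{m\times r}$ be an orthonormal basis of the range of $A$. The inverses defined above are exactly the matrices $H=XU^\top$ with $(U^\top A)X=I_r$.

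Indeed, any such $H$ has $AH=UU^\top$ and satisfies the three conditions. Conversely, the conditions make $AH$ the orthogonal projection onto the range of $A$. Hence $H=HAH=HUU^\top$, and $X=HU$ has the required property.

The matrices $H$ and $X$ have the same row norms. We may therefore assume $m=r$, so that
$$\operatorname{cost}(A,S)=\min\Big\{\sum_{j\in S}|x_j|\ :\ \sum_{j\in S}a_jx_j^\top=I_r\Big\},$$
where $x_j^\top$ is the $j$th row of $X$.

**Volume.** Put $M_S=A_SA_S^\top$. The squared volume of $S$ is $\det M_S$. Replacing $A$ by $TA$ multiplies every squared volume by $(\det T)^2$. It therefore preserves the local and global maximizers. It also preserves the coherence, which now reads
$$\mu(A)=\frac nr\max_j a_j^\top(AA^\top)^{-1}a_j .$$

We use one external result, in Section 6 only.

**Theorem 2.1 ([BF88, CP88]).** *There is a universal $C$ such that, for any $N\ge r$ unit vectors $y_1,\dots,y_N\in\mathbb R^r$,*
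$$\left(\frac{\operatorname{vol}\operatorname{conv}\{\pm y_i\}}{\operatorname{vol}B_2^r}\right)^{1/r}\le C\sqrt{\frac{\ln(2N/r)}{r}} .$$

## 3 The Spanning Constant

**Definition 3.1.** For $v\in\mathbb R^r$ let $\|v\|_S=\min\{\|c\|_1:A_Sc=v\}$, with value $\infty$ if there is no such $c$. The *spanning constant* of $S$ is $\gamma(A,S)=\max_j\|a_j\|_S$.

The numbers $\|a_j\|_S$ do not change under $A\mapsto TA$.

**Lemma 3.2.** *Let $A\in\mathbb R^{r\times n}$ have rank $r$.*

1. *For every $S$, we have $\operatorname{loss}(A,S)\le\gamma(A,S)$.*
2. *For every nonzero column $a_j$ and every $\eta>0$, there is an invertible $T$ such that, simultaneously for all $S$,*
$$\operatorname{loss}(TA,S)\ge\frac{\|a_j\|_S}{1+\eta}.$$

*Proof.* For part 1, assume $\gamma(A,S)<\infty$. Write $a_j=A_Sc_j$ with $\|c_j\|_1\le\gamma(A,S)$. If $\sum_ja_jx_j^\top=I$, then $X'=\sum_jc_jx_j^\top$ satisfies $A_SX'=I$. Moreover,
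$$\|X'\|_{2,1}\le\sum_j\|c_j\|_1|x_j|\le\gamma(A,S)\sum_j|x_j| .$$

For part 2, let $q=a_j/|a_j|$ and fix $X_0$ with $AX_0=I$. Put
$$\delta=\frac{\eta}{\|X_0\|_{2,1}},\qquad G=a_jq^\top+\delta I,\qquad T=G^{-1}.$$
The matrix $G$ is positive definite, and $TAX=I$ is equivalent to $AX=G$. The solution $X=e_jq^\top+\delta X_0$ gives $\operatorname{cost}(TA,[n])\le1+\eta$.

Now suppose $A_SX=G$. Then $A_S(Xq)=(1+\delta/|a_j|)\,a_j$. Since $q$ is a unit vector,
$$\|X\|_{2,1}\ge\|Xq\|_1\ge\|a_j\|_S .$$
Hence $\operatorname{cost}(TA,S)\ge\|a_j\|_S$. ∎

**Corollary 3.3.** *For every $S$, we have $\sup_T\operatorname{loss}(TA,S)=\gamma(A,S)$, where $T$ ranges over the invertible matrices.*

In part 2 we may take $X_0$ supported on $r$ independent columns that include $a_j$. The cheap solution then has at most $r$ nonzero rows. So the lower bounds in Theorems 1.1 and 1.3 hold even against competitors as sparse as possible.

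## 4 The Local Search Algorithm

In this section we prove Theorem 1.1. The algorithm is the following.

> **Algorithm 1: Volume local search**
>
> **Input:** $A\in\mathbb R^{r\times n}$ of rank $r$, an integer $r\le k\le n$, and $\epsilon\ge0$.
>
> 1. Start from a $k$-set $S$ with $\det M_S>0$.
> 2. While some $i\in S$ and $j\notin S$ satisfy $\det M_{S-i+j}>(1+\epsilon)\det M_S$, replace $i$ by $j$.
> 3. Return a solution of $AX=I$ of least $2,1$-norm with nonzero rows in $S$.

By Corollary 3.3, it suffices to find the largest spanning constant of a set at which step 2 can stop. We use two lemmas. The first describes the effect of a swap.

**Lemma 4.1.** *Let $M=M_S$ be invertible, with $|S|=k$, and let $j\notin S$. Put $c=A_S^\top M^{-1}a_j$, $\tau=a_j^\top M^{-1}a_j$ and $\ell_i=a_i^\top M^{-1}a_i$. Then $A_Sc=a_j$, $|c|^2=\tau$, and*
$$\frac{\det M_{S-i+j}}{\det M}=(1-\ell_i)(1+\tau)+c_i^2\qquad(i\in S).\tag{1}$$
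*If $S$ is an $\epsilon$-local maximizer, then*
$$\tau\le\frac{r+k\epsilon}{k-r+1}.\tag{2}$$

The second supplies a configuration in which all the swaps have the same effect.

**Lemma 4.2.** *If $(r,k)$ is admissible, there is $F\in\mathbb R^{r\times k}$ such that $FF^\top=I$, the first row of $F$ is $k^{-1/2}(1,\dots,1)$, and every column has squared norm $r/k$.*

We first derive the theorem and then prove the lemmas.

### 4.1 Proof of Theorem 1.1

*Part 1.* For $j\notin S$, Cauchy–Schwarz and (2) give
$$\|a_j\|_S\le\sqrt{k\tau}\le\Lambda_\epsilon(r,k).$$
For $j\in S$ we have $\|a_j\|_S\le1\le\Lambda_\epsilon(r,k)$. Now apply part 1 of Lemma 3.2.

*Part 2.* We may assume $\lambda>0$. Choose $t>0$ with $\lambda<t\sqrt k<\Lambda_\epsilon(r,k)$, and let
$$A=[\,F\ \ te_1\,],\qquad S=[k].$$
Then $M_S=I$ and $\ell_i=r/k$. For the last column, $\tau=t^2$ and $c_i=t/\sqrt k$. By (1), every swap multiplies the squared volume by
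$$\Big(1-\frac rk\Big)(1+t^2)+\frac{t^2}{k}=1+\frac{t^2(k-r+1)-r}{k}<1+\epsilon .$$
Thus $S$ is an $\epsilon$-local maximizer. Every other $k$-set is one swap away from $S$. For $\epsilon=0$, each of them has strictly smaller volume, so $S$ is the only local maximizer.

The first coordinate of the equation $Fc=te_1$ says that $\sum_ic_i=t\sqrt k$. Hence $\gamma(A,S)\ge t\sqrt k>\lambda$. By Corollary 3.3, some $TA$ has loss greater than $\lambda$ at $S$, and $TA$ has the same $\epsilon$-local maximizers as $A$.

*Part 3.* Here $k-1$ is even and $r\ge2$, so $(r-1,k-1)$ is admissible. Let $A'=[F\ \ te_1]$ be the matrix above for that pair and $\epsilon=0$. Set
$$A=\begin{pmatrix}A'&0\\0&1\end{pmatrix}.$$
Every set of positive volume contains the new column, and the volumes of such sets are those of $A'$. So the only local maximizer consists of the columns of $F$ and the new column. Its spanning constant is at least $t\sqrt{k-1}$, and Corollary 3.3 applies again. ∎

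### 4.2 Proofs of the Lemmas

*Proof of Lemma 4.1.* The first two identities follow from $A_SA_S^\top=M$. Since $M_{S-i+j}=M+a_ja_j^\top-a_ia_i^\top$, the matrix determinant lemma shows that the ratio in (1) equals
$$\det\begin{pmatrix}1+\tau&c_i\\-c_i&1-\ell_i\end{pmatrix}.$$
Sum (1) over $i\in S$, using $\sum_i\ell_i=r$ and $\sum_ic_i^2=\tau$. At an $\epsilon$-local maximizer this gives
$$(k-r)(1+\tau)+\tau\le k(1+\epsilon),$$
which is (2). ∎

*Proof of Lemma 4.2.* Consider functions on the $k$ angles $\theta=2\pi i/k$, with the uniform probability measure. The following functions are orthonormal:

- the constant $1$;
- the pairs $\sqrt2\cos j\theta$ and $\sqrt2\sin j\theta$, for frequencies $1\le j<k/2$;
- the function $(-1)^i$, when $k$ is even.

We need $r$ orthonormal functions, the first equal to $1$, whose squares sum to $r$ at every angle. Dividing them by $\sqrt k$ gives the rows of $F$.

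If $r$ is odd, take $1$ and the pairs of frequencies $1,\dots,(r-1)/2$.

If $r$ and $k$ are both even, take $1$, $(-1)^i$ and the pairs of frequencies $1,\dots,(r-2)/2$.

It remains to treat even $r$ and odd $k$. Admissibility gives $4\le r\le k-3$, so $k\ge7$. Let $\alpha=(\sqrt3+1)/2$ and $\beta=(\sqrt3-1)/2$, so that $\alpha^2+\beta^2=2$ and $2\alpha\beta=1$. Define
$$f_1=\alpha\cos\theta+\beta\cos3\theta,\qquad f_2=\alpha\sin\theta-\beta\sin3\theta,\qquad f_3=\sqrt2\sin2\theta .$$
These three functions are orthonormal and have mean zero. Also
$$f_1^2+f_2^2=2+\cos4\theta,\qquad f_3^2=1-\cos4\theta,$$
so their squares sum to $3$. Take $1,f_1,f_2,f_3$ and the $(r-4)/2$ pairs of frequencies $4,\dots,(r+2)/2$. All these frequencies are less than $k/2$, because $r\le k-3$. ∎

## 5 Well-Conditioned Inputs

The matrices produced by Lemma 3.2 become singular as $\eta\to0$. In this section we prove Theorem 1.2, which accounts for the conditioning.

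### 5.1 The Upper Bound

Let $S$ be a local maximizer, and write $M=M_S$. By (2),
$$\operatorname{tr}(M^{-1}AA^\top)=\sum_{j=1}^na_j^\top M^{-1}a_j\le r+\frac{(n-k)r}{k-r+1}\le\frac{nr}{k-r+1}.$$
The solution $X=A_S^\top M^{-1}$ has $k$ rows and squared Frobenius norm $\operatorname{tr}M^{-1}$. Since $AA^\top\succeq\sigma_r^2I$, we obtain
$$\operatorname{cost}(A,S)\le\sqrt{k\operatorname{tr}M^{-1}}\le\frac1{\sigma_r}\sqrt{\frac{knr}{k-r+1}} .\tag{3}$$

On the other hand, every column satisfies
$$|a_j|^2\le\sigma_1^2\,a_j^\top(AA^\top)^{-1}a_j\le\sigma_1^2\,\mu(A)\,r/n .$$
If $AX=I$, then $r=\sum_j\langle a_j,x_j\rangle\le\max_j|a_j|\cdot\|X\|_{2,1}$. Therefore
$$\operatorname{cost}(A,[n])\ge\frac1{\sigma_1}\sqrt{\frac{nr}{\mu(A)}} .\tag{4}$$
Dividing (3) by (4) proves the upper bound.

### 5.2 The Lower Bound

Take $F$ from Lemma 4.2, and put
$$v=\tfrac12\sqrt{r/k}\;e_1,\qquad N=\lfloor(\mu-1)k\rfloor .$$
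Let $B$ consist of the columns of $F$, indexed by $S=[k]$, followed by $N$ copies of $v$. Then
$$BB^\top=\operatorname{diag}(w^2,1,\dots,1),\qquad w^2=1+\frac{Nr}{4k}\ge\frac{(\mu-1)r}{4}\ge\frac{\mu r}{8}.$$
Define
$$g=\chi w,\qquad G=\operatorname{diag}(g,1,\dots,1),\qquad A=G^{-1}B .$$

**The parameters.** We have $AA^\top=\operatorname{diag}(\chi^{-2},1,\dots,1)$, so $\chi(A)=\chi$. Since $BB^\top\succeq I$ and every column of $B$ has squared norm at most $r/k$,
$$\mu(A)=\mu(B)\le\frac{k+N}{k}\le\mu .$$

**The maximizer.** Any $k$-set $S'\ne S$ contains a copy of $v$, so $\operatorname{tr}(B_{S'}B_{S'}^\top)<r$. The arithmetic–geometric mean inequality gives
$$\det(B_{S'}B_{S'}^\top)<1=\det(B_SB_S^\top).$$
Thus $S$ is the unique $k$-set of maximum volume for $B$, and hence for $A$.

**The loss.** The equation $AX=I$ is equivalent to $BX=G$. If $FX=G$, the $(1,1)$ entry shows that the first column of $X$ sums to $g\sqrt k$. Hence $\operatorname{cost}(A,S)\ge g\sqrt k$.

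For an unrestricted solution, put the row $(g/|v|)e_1^\top$ at one copy of $v$, and put $F^\top(I-e_1e_1^\top)$ on the rows in $S$. This gives
$$\operatorname{cost}(A,[n])\le2g\sqrt{k/r}+\sqrt{kr}.$$
Consequently,
$$\operatorname{loss}(A,S)\ge\Big(\frac2{\sqrt r}+\frac{\sqrt r}{g}\Big)^{-1}\ge\Big(\frac2{\sqrt r}+\frac{\sqrt8}{\chi\sqrt\mu}\Big)^{-1}\ge\frac15\min\{\sqrt r,\chi\sqrt\mu\}.$$
This completes the proof of Theorem 1.2. ∎

## 6 Invariant Selection Rules

To prove Theorem 1.3, we find one column that the rule represents badly in expectation, and then apply Lemma 3.2.

Partition the unit sphere of $\mathbb R^r$ into finitely many Borel cells of diameter at most $1/\sqrt r$, using at least $k$ cells. Choose a point $a_j$ in each cell, and let $\pi_j$ be the normalized measure of that cell. Let $A$ have these points as columns, together with $e_1,\dots,e_r$. Put
$$\rho=\frac1C\sqrt{\frac{r}{\ln(4k/r)}},$$
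where $C$ is the constant in Theorem 2.1.

**Lemma 6.1.** *Every $k$-set $S$ satisfies $\sum_j\pi_j\|a_j\|_S\ge\rho-1$.*

*Proof.* Let $K$ be the convex hull of the points $\pm a_i$ for $i\in S$ and $\pm e_1,\dots,\pm e_r$. It is generated by at most $2k$ pairs of unit vectors. Let $\theta$ be uniform on the sphere. Integration in polar coordinates, Jensen's inequality and Theorem 2.1 give
$$\mathbb E\|\theta\|_K\ge\big(\mathbb E\|\theta\|_K^{-r}\big)^{-1/r}=\Big(\frac{\operatorname{vol}B_2^r}{\operatorname{vol}K}\Big)^{1/r}\ge\rho .$$
If $\theta$ lies in cell $j$, then
$$\|\theta\|_K\le\|a_j\|_S+\|\theta-a_j\|_1\le\|a_j\|_S+1 .$$
Taking expectations proves the lemma. ∎

*Proof of Theorem 1.3.* Let $S$ be the random output of the rule on $A$. By Lemma 6.1, some column satisfies $\mathbb E_S\|a_j\|_S\ge\rho-1$. Apply part 2 of Lemma 3.2 to this column with $\eta=1$. The resulting $T$ does not depend on $S$, and the rule has the same output distribution on $TA$ as on $A$. The loss is always at least $1$, so
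$$\mathbb E_S\operatorname{loss}(TA,S)\ge\max\Big\{1,\frac{\rho-1}{2}\Big\}\ge\frac\rho3 .$$
Finally, $\ln(4k/r)\le2\ln(2k/r)$. ∎

## 7 Conclusion

For every $r\ge3$ and $k\ge2r$, we determined the worst-case $2,1$-norm loss of volume local search. It lies between $\sqrt r$ and $\sqrt{2r}$, however many extra rows are allowed. The loss is bounded on inputs that are both well conditioned and incoherent. Any method with bounded loss on all inputs and $k=O(r)$ rows must use information beyond the row space.

We did not determine the exact constant for the two non-admissible families, for which Theorem 1.1 gives nearby upper and lower bounds. Our lower bounds also do not cover methods that revise the support using the $2,1$-norm objective itself.

## References

[AB13] H. Avron and C. Boutsidis. Faster subset selection for matrices and applications. *SIAM J. Matrix Anal. Appl.* 34, 2013.

[AK08] B. Awerbuch and R. Kleinberg. Online linear optimization and adaptive routing. *J. Comput. System Sci.* 74, 2008.

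[BF88] I. Bárány and Z. Füredi. Approximation of the sphere by polytopes having few vertices. *Proc. Amer. Math. Soc.* 102, 1988.

[BMV23] A. Bhaskara, S. Mahabadi and A. Vakilian. Tight bounds for volumetric spanners and applications. *NeurIPS*, 2023.

[CP88] B. Carl and A. Pajor. Gelfand numbers of operators with values in a Hilbert space. *Invent. Math.* 94, 1988.

[FL26] M. Fampa and J. Lee. Row-sparse ah-symmetric reflexive generalized inverses with a few extra rows: local search with approximation guarantees. arXiv:2611.09719, 2026.

[Mim90] Y. Mimura. A construction of spherical 2-design. *Graphs Combin.* 6, 1990.

[MSTX19] V. Madan, M. Singh, U. Tantipongpipat and W. Xie. Combinatorial algorithms for optimal design. *COLT*, 2019.

[OK26] A. Osinsky and I. Kozyrev. Subset selection for matrices by column exchange. arXiv:2604.14418, 2026.

[XFLP21] L. Xu, M. Fampa, J. Lee and G. Ponte. Approximate 1-norm minimization and minimum-rank structured sparsity for various generalized inverses via local search. *SIAM J. Optim.* 31, 2021.
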